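\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Non-fractal solutions of the multistochastic\\ Monge--Kantorovich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multistochastic $(3,2)$-problem one minimizes $\int c\,d\pi$ over measures on a product of three spaces with prescribed projections onto all pairs of factors. For $c=xyz$ and Lebesgue projections the solution is supported on the Sierpi\'nski tetrahedron. Gladkov, Kolesnikov and Zimin asked whether a fractal structure is forced whenever the set of admissible measures is rich. We show that it is not. For the same cost we prove that every measure with finite third moments on the set of side lengths of degenerate triangles is the unique solution for its own projections, and that the same holds for a circular cone. This gives a problem on the unit cube which has an admissible measure with density between $1/6$ and $3$, and whose only solution is the area measure on three faces of a regular tetrahedron. Its dual solution is essentially unique and is generated by the Euclidean algorithm.
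\end{abstract}

\tableofcontents

\section{Introduction}

This paper answers a question of Gladkov, Kolesnikov and Zimin \cite{GKZ2} about the geometry of solutions to the multistochastic transportation problem, which they introduced in \cite{GKZ1}.

Recall that the Kantorovich problem consists in minimizing $\int c(x,y)\,d\pi$ over the measures $\pi$ with two given marginals. We refer to \cite{BoKo,Villani} for the theory and to \cite{Pass} for the case of many marginals. For a smooth non-degenerate cost the solutions are regular: they lie on Lipschitz submanifolds \cite{MPW}. On the real line, for the cost $xy$, they lie on monotone curves.

In the multistochastic $(n,k)$-problem there are $n$ variables, and the joint distribution of every $k$ of them is prescribed. The first new case is $n=3$, $k=2$. Here functions of two variables do not affect the minimization, and the role of the model cost passes from $xy$ to $xyz$. It was found in \cite{GKZ1} that for Lebesgue projections the solution is a self-similar fractal. Smooth solutions for this cost appear in \cite{GKZ2}, but in problems with only one admissible measure. This contrast led to Open problem~1 of \cite{GKZ2}, which asks whether solutions must be fractal when there are sufficiently many admissible measures.

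Our aim is to show that the answer is negative for the model cost $xyz$, even when there is an admissible measure with density bounded above and below by positive constants. We construct two infinite-dimensional families of explicit solutions, one on a polyhedral cone and one on a circular cone.

Section 2 contains the definitions, the statements of all results, a comparison with earlier work and some open questions. In Section 3 we study a function defined by the Euclidean algorithm and estimate its integrals over segments. In Section 4 we use it to construct dual solutions. Section 5 contains the proofs of the results on the primal problem, and in Section 6 we prove uniqueness of the dual solution.

\section{The \texorpdfstring{$(3,2)$}{(3,2)}-problem. Preliminaries, results, and open questions}

We work on $X=I^3$, where $I=[0,1]$ or $I=\R_+=[0,\infty)$. We are given probability measures $\mu_{12},\mu_{13},\mu_{23}$ on $I^2$ with finite third moments. The terminology is that of \cite{GKZ2}.

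\begin{definition}
A probability measure on $X$ is \textbf{uniting} if its projections onto the three coordinate planes are $\mu_{12},\mu_{13},\mu_{23}$. The set of uniting measures is denoted by $\Pi(\mu_{ij})$. The tuple $\{\mu_{ij}\}$ is \textbf{reducible} if there are $\mu\in\Pi(\mu_{ij})$, a product probability measure $\nu=\nu_1\otimes\nu_2\otimes\nu_3$ and constants $0<m\le M$ with $m\nu\le\mu\le M\nu$.
\end{definition}

A function of the form $f_{12}(x,y)+f_{13}(x,z)+f_{23}(y,z)$ is called a \emph{$(3,2)$-function}.

\begin{problem}[Primal problem]
Minimize $\int xyz\,d\pi$ over $\pi\in\Pi(\mu_{ij})$.
\end{problem}

\begin{problem}[Dual problem]
Maximize $\sum_{i<j}\int f_{ij}\,d\mu_{ij}$ over $\mu_{ij}$-integrable functions $f_{ij}\colon I^2\to[-\infty,\infty)$ such that $f_{12}(x,y)+f_{13}(x,z)+f_{23}(y,z)\le xyz$ on $X$.
\end{problem}

\subsection{Known solutions and the fractality question}

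If every $\mu_{ij}$ is the Lebesgue measure on $[0,1]^2$, the primal problem has a unique solution. Its support is the Sierpi\'nski tetrahedron, the closure of the graph of the bitwise sum $z=x\oplus y$ \cite{GKZ1,GKZ2}. Gvozdev and Kolesnikov \cite{GK} recently showed that the same fractal carries an optimal plan for a family of product costs defined by binary expansions. Uniting measures with other fractal supports are constructed in \cite{DFT}. The following question is Open problem~1 in \cite{GKZ2}.

\medskip
\noindent\textbf{Question.} Does a sufficiently rich set $\Pi(\mu_{ij})$ force the solutions to have a fractal structure?
\medskip

The question has content only for a non-degenerate cost, since every compactly supported measure is optimal for the squared distance to its support. The main case is $c=xyz$. Richness is not formally defined in \cite{GKZ2}. The non-degeneracy condition on which the existence theory there is built is reducibility. We use it in a strong form, with $\nu$ equal to the Lebesgue measure. Then every sufficiently small bounded function with zero projections can be added to the density of $\mu$, exactly as in the Lebesgue case.

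\subsection{Polyhedral and quadric solutions}

Let $K\subset\R_+^3$ be the cone of triples satisfying the three triangle inequalities. Its boundary is
\[
\Gamma=\{x=y+z\}\cup\{y=x+z\}\cup\{z=x+y\}\subset\R_+^3 .
\]
By Heron's formula, the map $(x,y,z)\mapsto(x^2,y^2,z^2)$ sends $\Gamma$ onto the circular cone
\[
\Gamma^*=\{(x,y,z)\in\R_+^3\colon x^2+y^2+z^2=2(xy+yz+zx)\}.
\]

\begin{theorem}\label{thm:general}
Let $\pi$ be a probability measure with finite third moments which is concentrated on $\Gamma$ or on $\Gamma^*$, and let $\mu_{ij}$ be its projections. Then $\pi$ is the unique solution of the primal problem on $\R^3_+$.
\end{theorem}

The set $\Gamma\cap[0,1]^3$ consists of the three faces meeting at the origin of the regular tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. This tetrahedron is the convex hull of the Sierpi\'nski tetrahedron. The next theorem answers the Question.

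\begin{theorem}\label{thm:main}
Let $X=[0,1]^3$ and let every $\mu_{ij}$ have the density
\[
\rho(x,y)=\begin{cases}4/3,& x+y\le1,\\ 2/3,& x+y>1.\end{cases}
\]
\begin{enumerate}[label=\upshape(\alph*)]
\item The set $\Pi(\mu_{ij})$ contains a measure with density between $1/6$ and $3$.
\item The primal problem has a unique solution $\pi$, the normalized area measure on the three triangles $\Gamma\cap[0,1]^3$. It is not concentrated on a graph over any coordinate plane.
\item The images of $\mu_{ij}$ under $(x,y)\mapsto(x^2,y^2)$ also form a reducible tuple. The corresponding primal problem has a unique solution, and its support is $\Gamma^*\cap[0,1]^3$.
\end{enumerate}
\end{theorem}

Part (b) also shows that reducibility does not guarantee an optimal mapping. The existence of such mappings was asked about in \cite{GKZ1}, and in the spherical counterexample of \cite{GKZ2} the set $\Pi(\mu_{ij})$ is a single point.

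\begin{example}[Smooth marginals]
Let $A_1,A_2,A_3$ be jointly Gaussian and centered, with unit variances and pairwise correlations $1/2$. The vector $(|A_1|,|A_2|,|A_3|)$ has a positive real-analytic density on $\R_+^3$. The vector $(|A_1|,|A_2|,|A_1-A_2|)$ has the same two-dimensional marginals and takes values in $\Gamma$. By Theorem \ref{thm:general}, its law is the unique solution.
\end{example}

\subsection{Comparison with the Lebesgue marginals}

Polyhedral solutions occur arbitrarily close, in the weak topology, to the main example of \cite{GKZ1}. Let $\tau(x)=1-|2x-1|$ be the tent map and $\tau^n$ its $n$-th iterate.

\begin{corollary}\label{cor:fold}
Let every $\mu_{ij}$ have the density $\rho(\tau^nx,\tau^ny)$, so that each dyadic square of side $2^{-n}$ has its Lebesgue mass. Then $\Pi(\mu_{ij})$ contains a measure with density between $1/6$ and $3$, and the unique solution is the normalized area measure on $3\cdot4^n$ triangles. As $n\to\infty$, these solutions converge weakly to the Sierpi\'nski solution.
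\end{corollary}

On the whole octant the projections can be made exactly Lebesgue. Let $\pi_\infty$ be the measure on $\Gamma$ which has density $1/2$ on each sheet with respect to the two smaller coordinates.

\begin{corollary}\label{cor:octant}
The three projections of $\pi_\infty$ are equal to the Lebesgue measure on $\R_+^2$. If $\sigma\ne0$ is a compactly supported finite signed measure on $\R_+^3$ with zero projections and $\pi_\infty+\sigma\ge0$, then $\int xyz\,d\sigma>0$.
\end{corollary}

Thus local optimality does not force a fractal structure even for Lebesgue marginals.

\subsection{Structure of the dual solution}

Let
\[
E(x,y)=\bigl(|x-y|,\min(x,y)\bigr)
\]
be one step of the subtractive Euclidean algorithm, and let $m_k(x,y)$ be the smaller coordinate of $E^k(x,y)$. Set
\begin{align}
\lambda(x,y)&=2\sum_{k=0}^\infty(-1)^km_k(x,y),\label{eq:lambda}\\
f(x,y)&=\int_0^x\!\!\int_0^y\bigl(r+s-\lambda(r,s)\bigr)\,ds\,dr+\beta(x^3+y^3),\qquad
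\beta=\frac16\int_0^1\lambda(1,s)\,ds-\frac14.\label{eq:f}
\end{align}

\begin{theorem}\label{thm:dual}
The triple $(f,f,f)$ solves the dual problem for the marginals $\rho$ of Theorem \ref{thm:main}. Every dual solution $\{f_{ij}\}$ satisfies
\[
f_{12}(x,y)+f_{13}(x,z)+f_{23}(y,z)=f(x,y)+f(x,z)+f(y,z)
\]
for almost all $(x,y,z)\in[0,1]^3$. The mixed derivative $f_{xy}=x+y-\lambda(x,y)$ is continuous, but it is not differentiable at any point with rational $x/y$.
\end{theorem}

So the primal solution is flat, while no component of a dual solution is of class $C^3$ on an open set. The value $f_{xy}(x,y)$ lies between $|x-y|$ and $x+y$, the two heights of $\Gamma$ over $(x,y)$.

\subsection{Relation to other work. Open questions}

Three ideas are borrowed. Comparing the two halves of the vertex set of a box, and writing a dual function as a double integral of its mixed derivative, both come from \cite{GKZ1}. The reflection argument behind Corollary \ref{cor:fold} is from \cite{GKZ1}; its dual form, with the tent map, is in \cite{GK}. The series \eqref{eq:lambda} resembles the alternating series that defines Wilton's function (see \cite{BLM}), but we use no results about the latter.

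The marginals in Theorem \ref{thm:main} are not products, and the measure in Corollary \ref{cor:octant} is infinite. The following narrower form of the Question is therefore not settled here.

\medskip
\noindent\textbf{Open problem 1.} Can the solution for the cost $xyz$ and $\mu_{ij}=\mu_i\otimes\mu_j$, with atomless probability measures $\mu_i$, be supported on finitely many smooth surfaces?

\medskip
\noindent\textbf{Open problem 2.} Is there an analogue of Theorem \ref{thm:main} for the $(n,n-1)$-problem with the cost $x_1\cdots x_n$ when $n\ge4$?

\section{A function generated by the Euclidean algorithm}

\subsection{Definition and basic properties}

\begin{lemma}\label{lem:basic}
The series \eqref{eq:lambda} converges locally uniformly on $\R_+^2$. Its sum is continuous, symmetric and homogeneous of degree one, and
\begin{equation}\label{eq:rec}
0\le\lambda(x,y)\le2\min(x,y),\qquad \lambda(x+y,y)+\lambda(x,y)=2y.
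\end{equation}
It is not differentiable at any point of $(0,\infty)^2$ with rational $x/y$.
\end{lemma}

\begin{proof}
The sequence $m_k$ is nonincreasing, and the sum of the coordinates drops by $m_k$ when $E$ is applied to $E^k(x,y)$. Hence
\begin{equation}\label{eq:mk}
m_k(x,y)\le\frac{x+y}{k+1}.
\end{equation}
The alternating series test gives the convergence and the bounds in \eqref{eq:rec}. Each $m_k$ is continuous, symmetric and homogeneous of degree one. The identity in \eqref{eq:rec} holds because $E(x+y,y)=(x,y)$.

By \eqref{eq:rec}, $\lambda(0,1)=0$, and $\lambda(1/k,1)=\lambda(k,1)/k$ equals $0$ for even $k$ and $2/k$ for odd $k$. So $\lambda(\cdot,1)$ has no right derivative at $0$. Every pair of coprime positive integers is obtained from $(0,1)$ by the maps $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(y,x)$. By \eqref{eq:rec} and symmetry, these maps preserve the non-existence of a one-sided directional derivative. Homogeneity completes the proof.
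\end{proof}

Put $\ell(\xi)=\lambda(\xi,1)$ for $\xi\ge0$. Then
\begin{equation}\label{eq:ell}
\ell(\xi+1)=2-\ell(\xi),\qquad \ell(\xi)=\xi\,\ell(1/\xi),\qquad 0\le\ell(\xi)\le2\min(\xi,1).
\end{equation}
In particular, $\ell$ has period $2$. We have $\ell(1+s)=2-\ell(s)\ge2-2s$. The second identity in \eqref{eq:ell} then gives $\ell(1-s)\ge2-4s$. Thus, for every odd $n\ge1$,
\begin{equation}\label{eq:ramps}
\ell(n+s)\ge2-2s\quad(0\le s\le1),\qquad \ell(n-s)\ge2-4s\quad(0\le s\le\tfrac12).
\end{equation}
Integrating, we get for $0\le a\le n$ and $b\ge0$
\begin{equation}\label{eq:peak}
\int_{n-a}^{n+b}\ell\ \ge\ \min(a,\tfrac12)+\min(b,1).
\end{equation}
The first identity in \eqref{eq:ell} shows that the integral of $\ell$ over an interval of length $h\in[1,2]$ is at least $2(h-1)$, and that it equals $2$ when $h=2$. Consequently,
\begin{equation}\label{eq:long}
\int_J\ell\ \ge\ |J|-1\quad\text{for every bounded interval }J\subset\R_+.
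\end{equation}

\subsection{Integrals over intervals}

The function $\ell$ has infinitely many zeros in $[0,1/2]$, so we need lower bounds on average. We will use the following consequence of integration by parts.

\begin{lemma}\label{lem:weight}
Let $\omega$ be a positive nonincreasing $C^1$ function on $[a,b]$. Suppose that $G(\xi)=\int_a^\xi g\ge-\eps$ on $[a,b]$ for some $\eps\ge0$. Then $\int_a^bg\,\omega\ge-\eps\,\omega(a)$. If $\eps=0$ and $G(b)>0$, the inequality is strict.
\end{lemma}

\begin{proof}
We have $\int_a^bg\,\omega=G(b)\omega(b)+\int_a^bG\cdot(-\omega')$.
\end{proof}

\begin{proposition}\label{prop:interval}
Let $J\subset\R_+$ be an interval of length $h\in(0,3]$. Then $\int_J\ell>h^2/6$. If $J=[0,h]$, then $\int_J\ell>h^2/5$.
\end{proposition}

\begin{proof}
Set
\[
\eps=\sup\Bigl\{\frac{11}{49}|J|^2-\int_J\ell\ \colon\ J\subset[0,\tfrac12]\text{ is an interval}\Bigr\},
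\qquad \kappa=1+\frac{49}{11}+\frac12 .
\]
Then $0\le\eps<\infty$ and $9/2<\kappa<6$. We will show that $\eps=0$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:short}
\int_J\ell\ge\frac{h^2}{\kappa}-\eps\qquad\text{whenever } |J|=h\le\frac32 .
\end{equation}
If $J$ contains an odd integer, \eqref{eq:peak} gives $\int_J\ell\ge h/3\ge h^2/\kappa$. Otherwise $J\subset[2k-1,2k+1]$ for some $k\ge0$. The points $2k$ and $2k+\frac12$ cut $J$ into three consecutive parts of lengths $h_1,h_2,h_3\ge0$. By \eqref{eq:ramps}, the first part contributes at least $h_1^2$ and the third at least $2h_3^2$. By periodicity, the second contributes at least $\frac{11}{49}h_2^2-\eps$. The Cauchy--Schwarz inequality gives
\[
h_1^2+\frac{11}{49}h_2^2+2h_3^2\ge\frac{h^2}{\kappa},
\]
which proves \eqref{eq:short}.

Let $\psi(s)=s/3$ for $s<3/2$ and $\psi(s)=1$ for $s\ge3/2$. Its integral over $[0,h]$ equals $h^2/6$ for $h\le3/2$ and $h-9/8$ for $h\ge3/2$. Hence \eqref{eq:short} and \eqref{eq:long} imply
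\begin{equation}\label{eq:psi}
\int_J\ell\ge\int_0^{|J|}\psi-\eps\quad\text{for every bounded interval }J\subset\R_+.
\end{equation}

\emph{Step 2.} Let $J=[b-h,b]$ with $0<h<b\le1/2$. We substitute $\xi=1/\eta$, use \eqref{eq:ell}, and apply Lemma \ref{lem:weight} and \eqref{eq:psi} with the weight $\eta^{-3}$:
\[
\int_J\ell=\int_{1/b}^{1/(b-h)}\frac{\ell(\eta)}{\eta^3}\,d\eta
\ge\int_{1/b}^{1/(b-h)}\frac{\psi(\eta-1/b)}{\eta^3}\,d\eta-\eps b^3
\ge\int_0^h(b-s)\,\psi\Bigl(\frac{s}{b(b-s)}\Bigr)ds-\frac\eps8 .
\]
The last integrand is equal either to $s/(3b)$ or to $b-s$. For $s<3b/7$ both values are at least $2s/3$. For $s\ge3b/7$ the argument of $\psi$ is at least $3/(4b)\ge3/2$, so the integrand is $b-s$.

Therefore the integral is at least $h^2/3$ when $h\le3b/7$. When $3b/7\le h\le b$ it is at least
\[
\frac13\Bigl(\frac{3b}7\Bigr)^2+\int_{3b/7}^h(b-s)\,ds .
\]
This is a concave function of $h$. It equals $h^2/3$ at $h=3b/7$ and $\frac{11}{49}h^2$ at $h=b$, so it is at least $\frac{11}{49}h^2$ in between. We have shown that $\int_J\ell\ge\frac{11}{49}h^2-\eps/8$, and by continuity this also holds for $h=b$. Hence $\eps\le\eps/8$, that is, $\eps=0$.

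\emph{Step 3.} The first assertion now follows from \eqref{eq:short} for $h\le3/2$, and from \eqref{eq:long} for $3/2\le h\le3$, where $h-1>h^2/6$.

Let $J=[0,h]$. For $h\le1$ we have $h_1=0$ in Step 1, so $\int_J\ell\ge h^2/(\kappa-1)>h^2/5$. For $1\le h\le2$, \eqref{eq:peak} gives $\int_J\ell\ge h-\frac12>h^2/5$. For $2\le h\le3$ we have $\int_J\ell\ge2>h^2/5$.
\end{proof}

\subsection{Integrals over the sides of a triangle}

Let $x\ge\max(y,z)$, where $y,z\ge0$, and put $t=y+z-x$. Define
\begin{equation}\label{eq:ABC}
A=\int_{y-t}^y\lambda(r,z)\,dr,\qquad
B=\int_{z-t}^z\lambda(y,s)\,ds,\qquad
C=\int_{z-t}^z\lambda(x-s,s)\,ds .
\end{equation}
For $t>0$ these are the integrals of $\lambda$ over the three sides of the triangle with vertices $(y,z)$, $(y-t,z)$, $(y,z-t)$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:sides}
Let $x\ge y\ge z$ and $t>0$. Then
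\begin{enumerate}[label=\upshape(\alph*)]
\item $B+C\ge t^2+2(x-y)(t-z^2/y)$, and the inequality is strict if $x>y$;
\item $\max(A,B,C)\ge t^2/2$, and the inequality is strict unless $x=y>2z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $0<t\le z$. By homogeneity we may take $z=1$. Put $d=x-y=1-t$.

(a) For $y\le r\le x$ let
\[
\Theta(r)=\int_d^1\lambda(r,s)\,ds=r^2\int_{d/r}^{1/r}\ell .
\]
By \eqref{eq:rec}, $0\le\Theta\le1-d^2$, $B=\Theta(y)$ and $C=1-d^2-\Theta(x)$. Moreover,
\[
\Theta'(r)=\frac{2\Theta(r)}r-\ell(1/r)+d\,\ell(d/r)\le\frac{2(1-d^2)}r+\frac{2d^2}r=\frac2r .
\]
Hence $B+C\ge1-d^2-2\ln(x/y)$. It remains to note that $1-d^2=t^2+2dt$, and that $\ln(x/y)\le d/y$ with strict inequality for $d>0$.

(b) We distinguish three cases.

\emph{Case 1: $y\le2$.} Here $A=\int_{y-t}^y\ell$. If $y-t\ge1$, then $A\ge t^2$ by \eqref{eq:ramps}. Otherwise $[y-t,y]=[1-a,1+b]$ with $a,b\in[0,1]$, and \eqref{eq:peak} gives
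\[
A\ge a/2+b\ge t/2\ge t^2/2 .
\]
Equality throughout would force $t=a=1$ and $b=0$. In that case $A\ge\frac12+\int_0^{1/2}\ell>\frac12$ by \eqref{eq:ramps} and Proposition \ref{prop:interval}. So $A>t^2/2$.

\emph{Case 2: $y>2$ and $t\ge1/y$.} By (a), $B+C\ge t^2$, with strict inequality if $x>y$.

\emph{Case 3: $y>2$ and $t<1/y$.} We show that $C>t^2/2$. In the integral $C$ use the variable $\xi=(x-s)/s$. Then $\lambda(x-s,s)\,|ds|=x^2\ell(\xi)(1+\xi)^{-3}d\xi$. As $s$ decreases from $1$ to $d$, the variable $\xi$ increases from $y-t>3/2$ to $y/(1-t)>2$. The length of this range is
\[
t+\frac{yt}{1-t}<\frac12+2<3 .
\]
Consider a subinterval $[s_1-j,s_1]\subset[d,1]$ with $j>0$, and let $\xi_1$ correspond to $s_1$. Suppose that $\int_{\xi_1}^{\xi_1+h}\ell>\alpha h^2$ for all $h\in(0,3]$. By Lemma \ref{lem:weight}, the integral over this subinterval strictly decreases if $\ell(\xi)$ is replaced by $2\alpha(\xi-\xi_1)$. Since $s(\xi-\xi_1)=(1+\xi_1)(s_1-s)$, we obtain
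\begin{equation}\label{eq:piece}
\int_{s_1-j}^{s_1}\lambda(x-s,s)\,ds>\alpha(1+\xi_1)j^2 .
\end{equation}

If $y-t\ge2$, apply \eqref{eq:piece} to the whole interval, with $\alpha=1/6$ and $\xi_1=y-t$. This gives $C>t^2/2$.

If $y-t<2$, cut $[d,1]$ at $s=x/3$, where $\xi=2$. Put $a=1-x/3>0$ and $j=t-a>0$. On $[x/3,1]$ we have $\xi\in[1,2]$, so \eqref{eq:ramps} gives $\lambda(x-s,s)\ge6(s-x/3)$. This part contributes at least $3a^2$. On the other part we apply \eqref{eq:piece} with $\xi_1=2$. By periodicity and the second assertion of Proposition \ref{prop:interval}, we may take $\alpha=1/5$. Therefore
\[
C>3a^2+\frac35j^2\ge\frac{(a+j)^2}{1/3+5/3}=\frac{t^2}2 .\qedhere
\]
\end{proof}

\section{Construction of dual solutions}

\subsection{Functions vanishing on \texorpdfstring{$\Gamma$}{Gamma} to second order}

\begin{lemma}\label{lem:vanish}
Let $u\in C^1(\R_+^3)$ be symmetric and homogeneous of positive degree, with continuous derivatives $u_{xy},u_{xz},u_{yz}$. Suppose that $u_x(1,1,0)=0$ and
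\begin{equation}\label{eq:mixed}
u_{xy}=u_{xz}=-u_{yz}\quad\text{on the sheet }x=y+z.
\end{equation}
Then $u=0$ and $\nabla u=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
The section of $\Gamma$ at a fixed $x>0$ is a connected broken line through $(x,x,0)$. It consists of the segment $y+z=x$ and the rays $y=x+z$ and $z=x+y$. Along the segment the derivative of $u_x$ is $u_{xz}-u_{xy}$, which vanishes by \eqref{eq:mixed}. Along the rays it is $u_{xy}+u_{xz}$, which vanishes by \eqref{eq:mixed} with the variables permuted. Since $u_x(x,x,0)=0$, we get $u_x=0$ on $\Gamma$, including the case $x=0$ by continuity. By symmetry $\nabla u=0$ on $\Gamma$, and Euler's identity gives $u=0$ there.
\end{proof}

\subsection{The polyhedral cone}

Let $f$ be given by \eqref{eq:f}, and put
\begin{equation}\label{eq:u}
u(x,y,z)=xyz-f(x,y)-f(x,z)-f(y,z).
\end{equation}
This is a symmetric $C^1$ function, homogeneous of degree three, and
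\[
u_{yz}=x-y-z+\lambda(y,z).
\]
On the sheet $x=y+z$ we have $u_{yz}=\lambda(y,z)$ and, by \eqref{eq:rec},
\[
u_{xy}=-2y+\lambda(y+z,y)=-\lambda(y,z).
\]
The same holds for $u_{xz}$. Finally,
\[
u_x(1,1,0)=-\frac32+\int_0^1\lambda(1,s)\,ds-6\beta=0 .
\]
By Lemma \ref{lem:vanish}, $u$ and $\nabla u$ vanish on $\Gamma$.

\begin{lemma}\label{lem:gradient}
If $x\ge\max(y,z)$, then in the notation of \eqref{eq:ABC}
\[
u_x=\frac{t^2}2-C,\qquad u_y=B-\frac{t^2}2,\qquad u_z=A-\frac{t^2}2 .
\]
\end{lemma}

\begin{proof}
The gradient vanishes at $(x,y,z-t)\in\Gamma$. For $s$ between $z-t=x-y$ and $z$ we have $s\le x$ and
\[
u_{yz}(x,y,s)=\lambda(y,s)-(y+s-x),\qquad u_{xz}(x,y,s)=(y+s-x)-\lambda(x-s,s),
\]
where the second formula uses \eqref{eq:rec}. Integration in $s$ gives the expressions for $u_y$ and $u_x$. The expression for $u_z$ follows by exchanging $y$ and $z$.
\end{proof}

\begin{theorem}\label{thm:positive}
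We have $u>0$ on $\R_+^3\setminus\Gamma$.
\end{theorem}

\begin{proof}
\emph{Outside $K$.} If $x>y+z$, then $t<0$ and $C\le0$, so $u_x>0$. Since $u(y+z,y,z)=0$, we get $u>0$. By symmetry, $u>0$ outside $K$.

\emph{Nonnegativity on $K$.} Let $N=3(x+y+z)-4\max(x,y,z)$. On $K$ we have $N\ge2\max(x,y,z)$, so the set $K\cap\{N\le1\}$ is compact. Suppose that $u$ takes a negative value on $K$. By homogeneity, its minimum over $K\cap\{N\le1\}$ is negative. This minimum is attained at an interior point $p=(x,y,z)$ of $K$, because $u=0$ on $\Gamma$. We may assume that $x\ge y\ge z$.

The linear form $L=-x+3y+3z$ satisfies $L\ge N$ everywhere, and $L(p)=N(p)\in(0,1]$. Hence $p$ is a local minimum of $u$ on the half-space $\{L\le1\}$, and
\[
\nabla u(p)=\theta\,(1,-3,-3)\quad\text{for some }\theta\ge0 .
\]
Euler's identity reads $3u(p)=-\theta L(p)$, so $\theta>0$. By Lemma \ref{lem:gradient}, all three numbers $A$, $B$, $C$ are smaller than $t^2/2$. This contradicts Proposition \ref{prop:sides}(b).

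\emph{Strict positivity.} Suppose that $u=0$ at an interior point $(x,y,z)$ of $K$ with $x\ge y\ge z$. This point is a minimum of $u$, so $A=B=C=t^2/2$. Proposition \ref{prop:sides}(b) gives $x=y>2z$.

Consider the points $(y+\delta,y-\delta,z)$ with small $\delta>0$. At these points $t=z-2\delta>z^2/(y-\delta)$, so Proposition \ref{prop:sides}(a) gives
\[
u_y-u_x=B+C-t^2>0 .
\]
Thus $u(y+\delta,y-\delta,z)$ is strictly decreasing for small $\delta\ge0$ and becomes negative, which is impossible.
\end{proof}

\subsection{The circular cone}

Taking square roots of the coordinates replaces $\Gamma^*$ by $\Gamma$ and the cost $xyz$ by $x^2y^2z^2$. For this cost a pointwise estimate is enough.

\begin{theorem}\label{thm:quadric}
There is a continuous function $f^*$ on $\R_+^2$, homogeneous of degree six, such that
\[
u^*=x^2y^2z^2-f^*(x,y)-f^*(x,z)-f^*(y,z)
\]
vanishes on $\Gamma$ and is positive on $\R_+^3\setminus\Gamma$.
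\end{theorem}

\begin{proof}
Let $p_k(x,y)$ be the product of the coordinates of $E^k(x,y)$. This sequence is nonincreasing and tends to zero locally uniformly by \eqref{eq:mk}. So $\Lambda=2\sum_{k\ge0}(-1)^kp_k^2$ is continuous, symmetric and homogeneous of degree four, and
\begin{equation}\label{eq:Lambda}
0\le\Lambda(x,y)\le2x^2y^2,\qquad \Lambda(x+y,y)+\Lambda(x,y)=2(x+y)^2y^2 .
\end{equation}
Set
\[
f^*(x,y)=\int_0^x\!\!\int_0^y\bigl(4rs(r+s)^2-8\Lambda(r,s)\bigr)\,ds\,dr+\beta^*(x^6+y^6),
\]
where $\beta^*$ is chosen so that $u^*_x(1,1,0)=0$. Then
\[
u^*_{yz}=4yz\bigl(x^2-(y+z)^2\bigr)+8\Lambda(y,z).
\]
On the sheet $x=y+z$ we have $u^*_{yz}=8\Lambda(y,z)$ and $u^*_{xy}=-16x^2y^2+8\Lambda(x,y)=-8\Lambda(y,z)$. The same holds for $u^*_{xz}$. By Lemma \ref{lem:vanish}, $u^*$ and $\nabla u^*$ vanish on $\Gamma$.

Put $D(\xi)=\Lambda(\xi,1)-\xi^2-\xi$. By \eqref{eq:Lambda}, $D(\xi+1)=-D(\xi)$, and for $0\le\xi\le1$
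\[
D(\xi)=\xi^2-\xi-\Lambda(1-\xi,\xi)\in[-\tfrac38,0].
\]
Thus $|D|\le3/8$ everywhere, and $\Lambda(\xi,1)>\xi^2+\xi/2$ for $\xi\ge1$. Consequently, for $x\ge r\ge s>0$,
\[
u^*_{yz}(x,r,s)\ge8\Bigl(\Lambda(r,s)-r^2s^2-\frac12rs^3\Bigr)>0 .
\]
By symmetry, $u^*_{yz}(x,r,s)>0$ whenever $r,s\in(0,x]$. For $x\ge\max(y,z)$ we have
\[
u^*(x,y,z)=\int_{x-z}^y\int_{x-r}^z u^*_{yz}(x,r,s)\,ds\,dr .
\]
If $x<y+z$, both integrals are positively oriented, and if $x>y+z$, both are negatively oriented. In either case $u^*>0$.
\end{proof}

\section{Solutions of the primal problem}

\subsection{Optimality and uniqueness}

\begin{lemma}\label{lem:unique}
A finite signed measure $\sigma$ on $\Gamma$ whose three two-dimensional projections vanish is zero.
\end{lemma}

\begin{proof}
Let $\Gamma_1=\{x=y+z,\ y>0,\ z>0\}$ and $e_1=\{(0,a,a)\colon a>0\}$. Define $\Gamma_2,\Gamma_3,e_2,e_3$ by permuting the coordinates. These six sets and the origin form a partition of $\Gamma$.

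The part of $\Gamma$ over the open quadrant $\{y>0,\ z>0\}$ consists of two disjoint graphs. One is $\Gamma_1$, and the other is the graph of $x=|y-z|$, which equals $\Gamma_2\cup\Gamma_3\cup e_1$. The restrictions of $\sigma$ to these graphs have opposite projections, and hence equal total variations:
\[
|\sigma|(\Gamma_1)=|\sigma|(\Gamma_2)+|\sigma|(\Gamma_3)+|\sigma|(e_1).
\]
Adding the three equations of this type, we see that $|\sigma|$ vanishes on all six sets. The origin has no mass either, because $\sigma(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\pi$ be concentrated on $\Gamma$, and let $\gamma\in\Pi(\mu_{ij})$. By homogeneity, $|f(x,y)|$ is at most a constant times $x^3+y^3$, so $f$ is integrable with respect to every $\mu_{ij}$. By \eqref{eq:u},
\[
\int xyz\,d\gamma-\int xyz\,d\pi=\int u\,d\gamma-\int u\,d\pi=\int u\,d\gamma\ge0 .
\]
By Theorem \ref{thm:positive}, equality holds only if $\gamma(\Gamma)=1$. Lemma \ref{lem:unique} then gives $\gamma=\pi$.

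For $\Gamma^*$ we use the function $u^*(\sqrt x,\sqrt y,\sqrt z)$ of Theorem \ref{thm:quadric} in the same way. Lemma \ref{lem:unique} applies after taking square roots of the coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:octant}]
In the $xy$-plane, the sheet $z=x+y$ contributes the density $1/2$ on the whole quadrant. The other two sheets contribute $1/2$ on $\{x>y\}$ and on $\{y>x\}$, respectively. So the projection is the Lebesgue measure, and the other two are the same by symmetry.

Next, $\int xyz\,d\sigma=\int u\,d\sigma$, and $\sigma$ is nonnegative outside $\Gamma$. By Lemma \ref{lem:unique}, its restriction to the complement of $\Gamma$ is not zero. Theorem \ref{thm:positive} completes the proof.
\end{proof}

\subsection{Reducibility of the marginals}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $\chi(s)=s$ for $s\le1$ and $\chi(s)=0$ for $s>1$. On $[0,1]^3$ define the symmetric function
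\[
q_0=\frac23\Bigl[\max(x,y,z)+\chi\bigl(x+\max(y,z)\bigr)+\chi\bigl(y+\max(x,z)\bigr)+\chi\bigl(z+\max(x,y)\bigr)\Bigr].
\]
Fix $x\ge y$ and integrate in $z$. The first and the last terms in the brackets give $(1+x^2)/2$ and $(1-x^2)/2$. The two middle terms vanish if $x+y>1$. If $x+y\le1$, they give
\[
y(x+y)+\frac{1-(x+y)^2}2\qquad\text{and}\qquad x(x+y)+\frac{1-(x+y)^2}2,
\]
and the sum of these is $1$. Thus $\int_0^1q_0\,dz=\rho(x,y)$, and $q_0$ is the density of a uniting measure. Clearly $\frac23\max(x,y,z)\le q_0\le\frac83$.

Let $\eta=1$ on $[0,1/2)$ and $\eta=-1$ on $[1/2,1]$. The function
\[
q=q_0+\frac16\,\eta(x)\eta(y)\eta(z)
\]
has the same projections as $q_0$. Where the added term is negative, some coordinate is at least $1/2$, so $q_0\ge1/3$. Hence $1/6\le q\le3$.

(b) The three triangles have equal areas. Their projections onto the $xy$-plane are the halves $\{y\le x\}$, $\{x\le y\}$ and $\{x+y\le1\}$ of the unit square. Each triangle contributes the density $2/3$ on its half, so the projection of $\pi$ has density $\rho$. By symmetry $\pi$ is uniting, and by Theorem \ref{thm:general} it is the unique solution.

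Over almost every point with $x+y<1$, the conditional distribution of $z$ has two atoms of mass $1/2$, at $|x-y|$ and at $x+y$. The same is true in the other two directions.

(c) Let $\nu$ be the image of the Lebesgue measure on the cube under the squaring of coordinates. It is a product measure, and the image of $q\,dx\,dy\,dz$ lies between $\nu/6$ and $3\nu$. So the new tuple is reducible. The image of $\pi$ is uniting and has support $\Gamma^*\cap[0,1]^3$. It is the unique solution by Theorem \ref{thm:general}.
\end{proof}

\begin{remark}
The density $q_0$ comes from a comparison of two triples. For four exchangeable points on a line, the distances from one point to the other three have the same two-dimensional marginals as the mutual distances between three of the points. The latter triple always lies on $\Gamma$.
\end{remark}

\subsection{Approximation of the Sierpi\'nski solution}

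\begin{proof}[Proof of Corollary \ref{cor:fold}]
The map $\tau$ preserves the Lebesgue measure, so $q(\tau^nx,\tau^ny,\tau^nz)$ is the density of a uniting measure.

Put $P=(2x-1)(2y-1)(2z-1)$ and define on $[0,1]^3$
\[
u_0=u,\qquad u_{n+1}(x,y,z)=\frac18\bigl(P+|P|+u_n(\tau x,\tau y,\tau z)\bigr).
\]
Both $P-8xyz$ and $|P|+\tau(x)\tau(y)\tau(z)$ are $(3,2)$-functions, the latter because $|2x-1|=1-\tau(x)$. By induction, $u_n\ge0$ and $u_n-xyz$ is a continuous $(3,2)$-function.

The set $\{P\le0\}$ is the union of four cubes of side $1/2$. The inverse branches of $(\tau,\tau,\tau)$ onto these cubes reverse an even number of coordinates, so they map the Sierpi\'nski tetrahedron into itself. It follows by induction that the zero set $Z_n$ of $u_n$ consists of $4^n$ similar copies of $\Gamma\cap[0,1]^3$. There is one copy in each of the $4^n$ dyadic cubes of the $n$-th approximation of the Sierpi\'nski tetrahedron, and the projections of these cubes tile each coordinate square.

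The normalized area measure $\pi_n$ on $Z_n$ has projections with density $\rho(\tau^nx,\tau^ny)$. As in the proof of Theorem \ref{thm:general}, it is optimal, and every solution is concentrated on $Z_n$. The restriction of a solution to one of the $4^n$ cubes has the same projections as the restriction of $\pi_n$, because the projections of different cubes overlap in null sets. By Lemma \ref{lem:unique}, the two restrictions coincide.

Finally, $\pi_n$ and the Sierpi\'nski solution both give mass $4^{-n}$ to each of these cubes. This implies the weak convergence.
\end{proof}

\section{Uniqueness of the dual solution}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Since $u\ge0$ and $u=0$ on $\Gamma$, the triple $(f,f,f)$ is a dual solution, and the dual value is equal to the primal one. The assertion about $f_{xy}$ follows from Lemma \ref{lem:basic}.

Let $\{f_{ij}\}$ be any dual solution, and put
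\[
v=xyz-f_{12}(x,y)-f_{13}(x,z)-f_{23}(y,z).
\]
Then $v\ge0$, and $v=0$ almost everywhere on $\Gamma\cap[0,1]^3$ with respect to area. The difference $U=v-u$ is a $(3,2)$-function with integrable components $g_{ij}=f-f_{ij}$. We have to show that $U=0$ almost everywhere in the cube.

\emph{Step 1: a quadratic bound.} For $1>x>y>z>0$ put
\[
x'=y-z,\qquad y'=x-z,\qquad z'=x-y,\qquad t=y+z-x .
\]
The four vertices of the box $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$ with an odd number of primes lie on $\Gamma$. Each of them is a linear function of $(x,y,z)$ of rank two. So for almost all $(x,y,z)$ the function $v$ vanishes at all four, and the $f_{ij}$ are finite at all projections of the vertices. The alternating sum of a $(3,2)$-function over the vertices of a box is zero. Therefore
\begin{equation}\label{eq:box}
v(x,y,z)+v(x,y',z')+v(x',y,z')+v(x',y',z)=(x-x')(y-y')(z-z')=(2z-t)t^2 .
\end{equation}
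The same identity holds for $u$. All terms on the left are nonnegative, so
\begin{equation}\label{eq:quad}
|U(x,y,z)|\le\bigl(2\min(y,z)+|t|\bigr)t^2\quad\text{almost everywhere on }\{x>\max(y,z)\}.
\end{equation}

\emph{Step 2: the mixed derivatives.} Let $\Delta=\{y>0,\ z>0,\ y+z<1\}$ and
\[
U_t(y,z)=t^{-2}\,U(y+z-t,y,z).
\]
By \eqref{eq:quad}, on every compact subset of $\Delta$ we have $|U_t|\le2\min(y,z)+|t|$ almost everywhere, for almost every small $t$. Write $x=y+z-t$. Since $U$ vanishes on $\Gamma$, for almost all $(y,z)$ in such a set
\begin{align*}
g_{23}(y,z)-g_{23}(y-t,z)-g_{23}(y,z-t)+g_{23}(y-t,z-t)&=t^2\bigl[U_t(y,z)+U_{-t}(y-t,z-t)\bigr],\\
g_{13}(x,z)-g_{13}(x+t,z)-g_{13}(x,z-t)+g_{13}(x+t,z-t)&=t^2\bigl[U_t(y,z)+U_{-t}(y,z-t)\bigr].
\end{align*}
Divide by $t^2$ and let $t\to0$ through values for which the bound holds for both $U_t$ and $U_{-t}$. The functions $U_{-t}$ are locally uniformly bounded, so the shifts on the right do not affect the limit in the sense of distributions. Let $w_{ij}$ be the distributional mixed derivative of $g_{ij}$. We obtain
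\begin{equation}\label{eq:w}
w_{13}(y+z,z)=-w_{23}(y,z),\qquad |w_{23}(y,z)|\le4\min(y,z)\qquad\text{on }\Delta .
\end{equation}
With the convention $w_{ji}(a,b)=w_{ij}(b,a)$, the same relations hold for every permutation of the indices. In particular, each $w_{ij}$ is a bounded function on the open unit square with its diagonal removed.

Put $W=\max_{i\ne j}|w_{ij}|$. By \eqref{eq:w}, $W\le W\circ E$ almost everywhere on the square, and $W(a,b)\le4\min(a,b)$ almost everywhere on $\Delta$. The map $E$ sends almost every point of the square into $\Delta$, and preimages of null sets under $E$ are null. Hence $W\le4m_k$ almost everywhere for every $k\ge1$. By \eqref{eq:mk}, $W=0$.

\emph{Step 3: conclusion.} By Step 2, the function $g_{12}$ is a sum of functions of one variable on the triangle $\{y<x\}$, and so is $g_{13}$ on $\{z<x\}$. Hence there is a locally integrable function $a$ on $(0,1)$ such that
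\[
U(x,y,z)=U(x,y,z)-U(y+z,y,z)=a(x)-a(y+z)
\]
almost everywhere on $\{x>\max(y,z),\ y+z<1\}$. By \eqref{eq:quad}, $|a(x)-a(s)|\le2(x-s)^2$ for almost all $(x,s)\in(0,1)^2$ with $x>s/2$. So $a$ is constant. By symmetry, $U=0$ at almost every point of the cube which has two coordinates with sum less than $1$.

It remains to consider $1>x>y>z$ with $y+z>1$. Subtracting from \eqref{eq:box} the same identity for $u$, we get
\[
U(x,y,z)=-U(x,y',z')-U(x',y,z')-U(x',y',z).
\]
The three points on the right are invertible linear functions of $(x,y,z)$. They satisfy, respectively,
\[
y'+z'=2x-y-z<1,\qquad x'+z'=x-z<1,\qquad x'+z=y<1 .
\]
So all three terms vanish almost everywhere, and $U=0$ almost everywhere in the cube.
\end{proof}

\end{document}
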